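\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\Cluster}{\textsc{Scaling To Cluster}}
\newcommand{\Search}{\textsc{Search}}

\title{Disk Scaling to Cluster Graphs:\\ Three Sentinels per Disk Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \Cluster, we are given $n$ unit disks and may assign new radii from an
interval $[\rmin,\rmax]$ to at most $k$ of them. The intersection graph must
become a disjoint union of cliques. Depian and Sommer [arXiv~'26] solved this
problem in $2^{\OO(k\log k)}\cdot n^{\OO(1)}$ time with a two-phase algorithm
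that gradually guesses the target graph.

We give a short, self-contained proof of their theorem. For each nonempty set
$\cT$ of disks, we compute at most $3|\cT|$ other disks, called sentinels, such
that scaling $\cT$ produces a cluster graph if and only if it produces one on
$\cT$ and the sentinels. The algorithm tests this small instance and, on
failure, branches on which sentinel to scale next. Two optional refinements
lower the running time to $2^{\OO(k)}\cdot n^{\OO(1)}$.
\end{abstract}

\section{Introduction}

A graph modification problem asks whether $k$ operations suffice to move a graph
into a prescribed class $\Pi$. Such problems are central to parameterized
complexity~\cite{CDFG23,Cygan15}, where one looks for an \textsf{FPT}-algorithm,
running in $f(k)\cdot n^{\OO(1)}$ time, or at least for an \textsf{XP}-algorithm,
running in $n^{f(k)}$ time.

When the input is a geometric intersection graph, it is natural to operate on the
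objects, for example by moving them~\cite{HHOWW26} or by resizing them. Fomin et
al.~\cite{FGISZ25} initiated the parameterized study of resizing for unit disks.
Depian and Sommer~\cite{DS26} let each resized disk pick its own radius from an
interval, which leads to the following problem. Here $G(\cS,r)$ is the
intersection graph of the closed disks with centers $p\in\cS$ and radii $r(p)$.

\begin{framed}
\noindent\textsc{Scaling To} $\Pi$\\
\textbf{Input:} A set $\cS\subset\mathbb{R}^2$ of $n$ points, reals
$0<\rmin\le\rmax$, and an integer $k\ge0$.\\
\textbf{Question:} Can we give at most $k$ points radii in $[\rmin,\rmax]$, and
all other points radius $1$, so that the resulting graph $G(\cS,r)$ lies in $\Pi$?
\end{framed}

The main algorithmic theorem of~\cite{DS26} concerns the class of cluster
graphs: \Cluster\ can be solved in $2^{\OO(k\log k)}\cdot n^{\OO(1)}$ time. This
answered a question of Fomin et al. The difficulty is that a scaled disk stays in
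the graph and can create new induced paths, whose location depends on a radius
that is not yet known. The algorithm of~\cite{DS26} therefore guesses, for each
scaled disk, its furthest unscaled neighbor and its closest unscaled non-neighbor
in the solution. It bounds these guesses with a $P_3$-packing, records them in a
three-colored auxiliary graph and in sets of forbidden and pending disks, and
settles the remaining pairs in a second phase. The correctness proof combines a
five-part induction with a case analysis. We know of no other proof.

\paragraph{Our Contributions.}
We reprove this theorem, for all $\rmin$ and $\rmax$ and with the same running
time (Theorem~\ref{thm:fpt}). Our search keeps only the set $\cT$ of disks chosen
so far and carries no guess about radii or edges from one step to the next. It
rests on one structural fact (Lemma~\ref{lem:sentinel}): whatever radii $\cT$
receives, three \emph{sentinels} per disk of $\cT$ reveal whether the result is a
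cluster graph. This fact both reduces the test of $\cT$ to $\OO(k)$ disks and
tells us where to branch if the test fails. The complete proof consists of
Section~\ref{sec:radii} and Section~\ref{sec:fpt}.

The other parts are by-products and are not needed for that proof. Depian and
Sommer solve \textsc{Scaling To} $\Pi$ in $2^{\OO(k^2)}\cdot n^{\OO(k)}$ time for
every class $\Pi$ that is recognizable in polynomial time. We obtain $n^{\OO(k)}$
in a few lines (Theorem~\ref{thm:xp}). We also improve the bound for cluster
graphs to $2^{\OO(k)}\cdot n^{\OO(1)}$ (Theorem~\ref{thm:single}). We do not
revisit the hardness results of~\cite{DS26} or its algorithm for complete graphs.

Several ingredients are borrowed. The idea of looking at the furthest disk inside
a cluster and the closest disk outside it is due to Depian and Sommer. They guess
these disks in the unknown solution, whereas we compute them in the current graph
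and only ask whether one of them is scaled. Linear systems for the radii appear
in~\cite{DS26,FGISZ25}. Branching on a forbidden induced subgraph is
standard~\cite{Cai96}, and so is variable elimination for inequalities with two
unit coefficients~\cite{JMSY94,LM05}. Section~\ref{sec:single} uses Yao's
cones~\cite{Yao82}, with an estimate familiar from spanners for disk and
transmission graphs~\cite{FK06,KMRS16}.

\section{Preliminaries}

As in~\cite{DS26}, we work on a Real RAM on which Euclidean distances $d(p,q)$
are available as numbers. We assume $k\ge1$, since for $k=0$ one only has to test
the input graph.

\paragraph{Graph Classes.}
A \emph{cluster graph} is a disjoint union of cliques, its \emph{clusters}. These
are exactly the graphs with no induced path $P_3$ on three vertices. Two vertices
are \emph{twins} if they have the same closed neighborhood.

\begin{observation}\label{obs:closure}
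A cluster graph remains one if we delete a vertex, add an isolated vertex, or add
a twin of a vertex.
\end{observation}

\paragraph{Disk Graphs.}
We refer to a disk by its center. For $X\subseteq\cS$ and positive radii $r$, the
graph $G(X,r)$ has vertex set $X$, and distinct $p,q$ are adjacent if and only if
$d(p,q)\le r(p)+r(q)$. We write $G$ for the input graph, in which all radii are
$1$. For $\cT\subseteq\cS$, a \emph{$\cT$-assignment} is a function $r$ with
values in $[\rmin,\rmax]$ on $\cT$ and value $1$ on $\cS\setminus\cT$. The set
$\cT$ is \emph{feasible} if $G(\cS,r)$ is a cluster graph for some
$\cT$-assignment $r$. Thus \Cluster\ asks for a feasible set of size at most $k$.
We do not assume that $1\in[\rmin,\rmax]$. Ties between distances are always
broken by one fixed order on $\cS$.

\section{Finding Radii and \textsf{XP}-Membership}

\subsection{Finding Radii by Elimination}\label{sec:radii}

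A \emph{marking} declares some pairs of disks to be edges and some other pairs to
be non-edges. An assignment $r$ \emph{respects} the marking if $G(\cS,r)$ agrees
with all these declarations. Fourier--Motzkin elimination finds such an
assignment efficiently.

\begin{lemma}\label{lem:radii}
Given $\cT\subseteq\cS$ and a marking, we can find a $\cT$-assignment that
respects it, or report that none exists, in polynomial time.
\end{lemma}

\begin{proof}
Treat the $t=|\cT|$ radii on $\cT$ as variables and all other radii as the
constant $1$. We must satisfy $\rmin\le r(p)\le\rmax$ for $p\in\cT$,
$r(p)+r(q)\ge d(p,q)$ for marked edges, and $r(p)+r(q)<d(p,q)$ for marked
non-edges. Each condition has the form $\ell\le c$ or $\ell<c$, where $c$ is a
constant and $\ell$ is a sum of at most two distinct variables with coefficients
$\pm1$. There are $\OO(t^2+1)$ possible left-hand sides, and we always keep only
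the strongest inequality for each.

The inequalities containing a variable $x$ are lower bounds $c+y\le x$ and upper
bounds $x\le c'+y'$, possibly strict, where each of $y,y'$ is zero or a signed
variable other than $x$. Given the other variables, a value for $x$ exists if and
only if $y-y'\le c'-c$ for every lower and every upper bound, with strict
inequality if either bound is strict. We replace the bounds on $x$ by these
inequalities. After cancellation or division by $2$, they have the above form
again, so the system stays of size $\OO(t^2+1)$. After $t$ eliminations only
comparisons of constants remain. If they hold, we set the variables in reverse
order, each midway between its largest lower and its smallest upper bound.
\end{proof}

\subsection{\textsf{XP}-Membership}

Before turning to cluster graphs, we note that Lemma~\ref{lem:radii} can list all
graphs obtainable by scaling a given set. The count below is the classical one
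for hyperplane arrangements~\cite{Buck43}.

\begin{theorem}\label{thm:xp}
If membership in $\Pi$ is decidable in polynomial time, then \textsc{Scaling To}
$\Pi$ can be solved in $n^{\OO(k)}$ time.
\end{theorem}

\begin{proof}
Try every set $\cT$ of size $t\le k$. Go through the pairs of disks one at a time
and maintain all markings of the pairs seen so far that some $\cT$-assignment
respects. To process a pair, extend each marking in both ways and prune with
Lemma~\ref{lem:radii}. The final list contains exactly the obtainable graphs, and
we test each for membership in $\Pi$.

After $m\le n^2$ pairs, the list has at most $f(m,t)$ entries, where $f(m,t)$ is
the maximum number of truth patterns of $m$ affine inequalities on
$\mathbb{R}^t$. The points sharing a pattern of the first $m-1$ inequalities form
a convex set. If the last inequality splits this set, then the set meets its
boundary hyperplane. Hence $f(m,t)\le f(m-1,t)+f(m-1,t-1)$. Since
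$f(0,t)=f(m,0)=1$, induction gives $f(m,t)\le(m+1)^t$.
\end{proof}

\section{A Fixed-Parameter Algorithm for \Cluster}\label{sec:fpt}

\subsection{The Sentinels}

Suppose that the unscaled disks form a cluster graph, and let a scaled disk $p$
grow. It meets the unscaled disks in order of distance. So the only unscaled
cluster that $p$ can join is the first one it touches, and $p$ must then reach
the far end of this cluster without touching any other. Three disks detect these
three events.

Formally, let $\cT\subseteq\cS$ and $U=\cS\setminus\cT$. We define the set
$W(\cT)\subseteq U$ of \emph{sentinels} as follows. If $U=\emptyset$, it is
empty. If $G[U]$ has an induced $P_3$, it is the vertex set of one such path.
Otherwise $G[U]$ is a cluster graph, and $W(\cT)$ consists of the following disks
for every $p\in\cT$:
\begin{itemize}
\item $a(p)$, the disk of $U$ closest to $p$, whose cluster in $G[U]$ we denote
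      by $C(p)$;
\item $b(p)$, the disk of $C(p)$ furthest from $p$;
\item $c(p)$, the disk of $U\setminus C(p)$ closest to $p$ (if $U=C(p)$, we put
      $c(p)=a(p)$).
\end{itemize}
The set $W(\cT)$ does not depend on the radii given to $\cT$. It is computable in
polynomial time and has at most $3\max\{|\cT|,1\}$ elements.

\begin{lemma}\label{lem:sentinel}
Let $r$ be a $\cT$-assignment. Then $G(\cS,r)$ is a cluster graph if and only if
$G(\cT\cup W(\cT),r)$ is a cluster graph.
\end{lemma}

\begin{proof}
Write $W=W(\cT)$, $H=G(\cS,r)$, and $H'=H[\cT\cup W]$. If $H$ is a cluster graph,
then so is $H'$. Conversely, let $H'$ be a cluster graph, and assume
$U\neq\emptyset$, as otherwise $H=H'$. Then $H[U]=G[U]$ is a cluster graph, since
otherwise $W$ would induce a $P_3$ in $H'$.

We claim that for each $p\in\cT$, the set of neighbors of $p$ in $U$ is either
empty or equal to $C(p)$. All disks of $U$ have the same radius. So if $p$ is
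adjacent to one of them, it is adjacent to all that are at most as far away.
Suppose that $p$ has a neighbor in $U$. Then $p$ is adjacent to $a(p)$, and the
two lie in a common cluster $K$ of $H'$. The disk $b(p)$ is equal or adjacent to
$a(p)$, so it lies in $K$. Hence $p$ is adjacent to $b(p)$, and thus to all of
$C(p)$. If $U\ne C(p)$, then $c(p)$ is neither equal nor adjacent to $a(p)$, so
it lies outside $K$. Hence $p$ is not adjacent to $c(p)$, and thus to no disk of
$U\setminus C(p)$. This proves the claim.

By the claim, disks in the same cluster of $G[U]$ are twins in $H$. Now build $H$
from $H'$ by adding the disks $u\in U\setminus W$ one at a time. If a disk from
the cluster of $u$ in $G[U]$ is already present, then $u$ is added as its twin.
Otherwise this cluster contains no $a(p)$, so it is none of the clusters $C(p)$,
and by the claim $u$ is added as an isolated vertex. By
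Observation~\ref{obs:closure}, $H$ is a cluster graph.
\end{proof}

\subsection{The Algorithm}

We call $\Search(\emptyset)$ and answer no if it ends without output.

\begin{framed}
\noindent$\Search(\cT)$
\begin{enumerate}
\item For every partition of $\cT\cup W(\cT)$, mark the pairs within a part as
      edges and the pairs between parts as non-edges, and apply
      Lemma~\ref{lem:radii}. If this gives a $\cT$-assignment, output it and halt.
\item If $|\cT|<k$, call $\Search(\cT\cup\{w\})$ for every $w\in W(\cT)$.
\end{enumerate}
\end{framed}

\subsection{Correctness and Running Time}

Lemma~\ref{lem:sentinel} also justifies the branching.

\begin{lemma}\label{lem:branch}
Let $\cT\subseteq\cT^*$. If $\cT^*$ is feasible and $\cT$ is not, then $\cT^*$
contains a disk of $W(\cT)$.
\end{lemma}

\begin{proof}
Let $r^*$ be a $\cT^*$-assignment such that $G(\cS,r^*)$ is a cluster graph. Let
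$r$ equal $r^*$ on $\cT$ and $1$ elsewhere. If $\cT^*$ avoids $W(\cT)$, then $r$
and $r^*$ agree on $\cT\cup W(\cT)$. So $G(\cT\cup W(\cT),r)$ is an induced
subgraph of $G(\cS,r^*)$, and hence a cluster graph. By
Lemma~\ref{lem:sentinel}, $\cT$ is feasible, a contradiction.
\end{proof}

\begin{theorem}[Depian and Sommer~\cite{DS26}]\label{thm:fpt}
\Cluster\ can be solved in $2^{\OO(k\log k)}\cdot n^{\OO(1)}$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sentinel}, Step~1 succeeds if and only if $\cT$ is feasible,
and its output is then a solution. Suppose that a feasible set $\cT^*$ with
$|\cT^*|\le k$ exists. If Step~1 fails for a set $\cT\subseteq\cT^*$, then
$|\cT|<k$, and by Lemma~\ref{lem:branch} one of the recursive calls is made on a
larger subset of $\cT^*$. Starting from $\emptyset$, we therefore reach a
feasible set after at most $k$ steps.

The search tree has depth at most $k$ and at most $3k$ children per node. Each
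node examines at most $(4k)^{4k}$ partitions of at most $4k$ disks, each in
polynomial time.
\end{proof}

\section{Scaling to Cluster Graphs in Single-Exponential Time}\label{sec:single}

The factor $\log k$ has two sources, the number of partitions and the number of
branches. We remove them in turn.

\subsection{Fewer Partitions}

Most partitions of a planar point set are not realized by any radii.

\begin{lemma}\label{lem:partitions}
For a set $X$ of $m$ points in the plane, we can compute in $2^{\OO(m)}$ time a
list of partitions of $X$ that contains the partition into clusters of every
cluster graph of the form $G(X,r)$.
\end{lemma}

\begin{proof}
The case $m\le1$ is trivial. Otherwise let $p,q$ be a closest pair in $X$, and
let $\delta=d(p,q)$. For $v\in\{p,q\}$, divide the plane into $13$ cones with
apex $v$ and angle $2\pi/13<1/2$. Let $Y(v)$ consist of the other point of
$\{p,q\}$ and, from each cone that meets $X\setminus\{v\}$, the point of
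$X\setminus\{v\}$ closest to $v$.

We claim that in every cluster graph $G(X,r)$, some $v\in\{p,q\}$ is isolated or
shares its cluster with a point of $Y(v)$. This is clear if $p$ and $q$ are
adjacent. If they are not, then some $v\in\{p,q\}$ has $r(v)<\delta/2$. Suppose
that $v$ has a neighbor $s$, and let $y\in Y(v)$ be the point chosen in the cone
containing $s$. Let $s'$ be the point of the segment $vs$ at distance $d(v,y)$
from $v$. A chord is no longer than its arc, so $d(s',y)\le d(v,y)/2$. Since
$d(v,y)\ge\delta$, we get
\[
d(s,y)\le d(s,s')+d(s',y)\le d(v,s)-\tfrac12 d(v,y)
\le r(v)+r(s)-\tfrac{\delta}{2}<r(s).
\]
So $y$ is equal or adjacent to $s$, which proves the claim.

For both choices of $v$, we recursively compute the list for $X\setminus\{v\}$.
We extend each of its partitions in at most $15$ ways, by making $v$ a singleton
or by adding it to the part of some $y\in Y(v)$. By the claim and
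Observation~\ref{obs:closure}, no required partition is missed. The list has at
most $30^m$ entries.
\end{proof}

\subsection{Fewer Branches}

Once $G[U]$ is a cluster graph, it remains one in all deeper calls. In such a
call, if $U\ne\emptyset$, we write the sentinels as the list
\[
L(\cT)=\bigl(a(p_1),b(p_1),c(p_1),\ a(p_2),b(p_2),c(p_2),\ \dots\bigr),
\]
where $p_1,p_2,\dots$ are the disks of $\cT$ in the order in which they were
added. Repetitions are allowed.

\begin{lemma}\label{lem:prefix}
If $w$ first occurs in $L(\cT)$ at position $i>1$, then $L(\cT\cup\{w\})$ and
$L(\cT)$ have the same first $i-1$ entries.
\end{lemma}

\begin{proof}
None of these entries is $w$. If one of them is $a(p)$, $b(p)$, or $c(p)$, then
$a(p)$ is among them, so $a(p)$ is still the closest disk to $p$ in
$U\setminus\{w\}$. Consequently, the sets $C(p)$ and $U\setminus C(p)$ change
only by losing $w$. Their furthest and closest elements stay the same unless they
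equal $w$, and an empty set $U\setminus C(p)$ stays empty.
\end{proof}

\begin{theorem}\label{thm:single}
\Cluster\ can be solved in $2^{\OO(k)}\cdot n^{\OO(1)}$ time.
\end{theorem}

\begin{proof}
We modify $\Search$ in two ways. In Step~1, we try only the partitions from
Lemma~\ref{lem:partitions}. The step still succeeds exactly for feasible sets,
and now takes $2^{\OO(k)}\cdot n^{\OO(1)}$ time. In Step~2, we branch on a $P_3$
as before. When there is no $P_3$, we branch on a position in $L(\cT)$, and we
require the chosen positions to be non-decreasing along every path of the search
tree.

Fix a feasible set $\cT^*$ of size at most $k$ and follow the path from the proof
of Theorem~\ref{thm:fpt}, always choosing the \emph{first} position of $L(\cT)$
that holds a disk of $\cT^*$. If this position is $i$, then by
Lemma~\ref{lem:prefix} the first $i-1$ entries of the next list still avoid
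$\cT^*$. So the next position is at least $i$, and the path survives the
restriction.

A node is determined by at most $k$ choices within a $P_3$, followed by a
non-decreasing sequence of at most $k$ positions from $\{1,\dots,3k\}$. Hence
there are at most $3^{k+1}\binom{4k}{k}=2^{\OO(k)}$ nodes.
\end{proof}

\section{Generalizations and Concluding Remarks}

A set $\cT$ of scaled disks can be tested on $\OO(|\cT|)$ sentinels, and a failed
test means that one of these sentinels must be scaled as well. We close with two
further consequences and two questions.

\paragraph{Other Distances.}
The proof of Theorem~\ref{thm:fpt} uses no property of $d$ other than symmetry,
not even the triangle inequality. The theorem therefore holds for any symmetric
table of distances, and in particular for balls in any dimension. Only
Lemma~\ref{lem:partitions} uses the plane.

\paragraph{Optimization Variants.}
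Depian and Sommer ask about the variant that also accounts for the cost
$\sum_{p}|1-r(p)|$. Suppose that the input contains an upper bound on this cost,
and call a set feasible only if some witnessing assignment meets the bound.
Lemma~\ref{lem:branch} remains true, because resetting radii to $1$ does not
increase the cost. In Step~1, we additionally guess for each $p\in\cT$ whether
$r(p)\ge1$, which makes the bound a linear inequality. In place of
Lemma~\ref{lem:radii}, we maximize a common slack $\varepsilon\le1$ in the strict
inequalities, as in~\cite{DS26}, and check whether it can be positive. A linear
program with $t$ variables and $m$ constraints is solvable in
$t^{\OO(t)}\cdot m$ time~\cite{Chan18}. So this decision version can also be
solved in $2^{\OO(k\log k)}\cdot n^{\OO(1)}$ time.

\paragraph{Other Open Questions.}
Our sentinels change as $\cT$ grows, so they do not directly give the polynomial
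kernel asked for in~\cite{DS26}. We also do not know whether \Cluster\ can be
solved in $2^{o(k)}\cdot n^{\OO(1)}$ time.

\end{document}
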